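\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathcal G}
\newcommand{\WW}{\mathcal W}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sch}{\mathsf P}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bd}[2]{\langle #1\,|\,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[Invariant inverses of the Penrose transform]{Conformally invariant inverses of the Penrose transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

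\begin{abstract}
An explicit, conformally invariant inverse of the Penrose transform is given for every power of the hyperplane bundle on a Riemannian twistor space, in every degree and in terms of any metric of the conformal class. An irreducible homogeneous vector bundle is shown to admit a conformally invariant inverse if and only if it has no intermediate cohomology over the sphere. The hypothesis on the Weyl curvature is shown to be necessary.
\end{abstract}

\maketitle

\section*{Introduction}

The Penrose transform turns cohomology classes on the twistor space $Z$ of a $2n$-dimensional spin manifold $M$ into solutions of conformally invariant equations on $M$. Let $H$ be the hyperplane bundle and put $N=n(n-1)/2$. For $m\ge0$, the group $H^N(Z,H^{-2n+2-m})$ was identified with the kernel of the conformal Laplacian or of a Dirac operator by Hitchin \cite{H} on anti-self-dual four-manifolds, and by Murray \cite{M} on conformally flat manifolds. The cohomology of general homogeneous bundles is treated by spectral sequences in \cite{BE}.

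To invert the transform explicitly is to produce a Dolbeault representative from a field on $M$. Woodhouse \cite{W} did this in dimension four, with forms which are harmonic on the fibers (see also \cite{BEG}, and \cite{MRT} for another approach in dimension six). In all even dimensions, Inoue \cite{I1} found the representative
\[
(n+m-2)!\,F^{(n+m-2)}(D)\,j\phi,\qquad F(t)=\sum_{r\ge0}\frac{t^r}{(r!)^2},
\]
where $j$ is a lifting and $D$ is a first order operator. For $n\ge3$ it is written in conformally flat coordinates and is shown not to depend on them. He obtained a Hermitian analogue in \cite{I2}. The formula of \cite{I1} concerns the line bundles $H^k$ with $k\le-2n+2$, in the single degree $N$.

In this paper we determine exactly which irreducible homogeneous bundles have a conformally invariant inverse transform. There are three results.

First, every line bundle $H^k$ has one, in all degrees (Theorems \ref{line} and \ref{explicit}). It is part of a conformally invariant homotopy equivalence between the Dolbeault complex and a complex on $M$, and it is given by a finite recursion in any metric of the conformal class. In the case considered in \cite{I1} it reads
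\[
\QQ\phi=\sum_r\omega_r,\qquad \omega_0=j\phi,\qquad r(r+n+m-2)\,\omega_r=D\omega_{r-1}-S\omega_{r-2},
\]
where $S$ is built from the Schouten tensor. For flat metrics we sum the recursion in every degree.

Second, let $E$ be an irreducible homogeneous holomorphic bundle of any rank. On conformally flat manifolds, $E$ has a conformally invariant inverse transform, in the sense of Definition \ref{definv}, if and only if
\[
H^i(Z(S^{2n}),E)=0\qquad\text{for }0<i<\dim_\C Z
\]
(Theorem \ref{class}). Thus the holomorphic tangent bundle has one and the cotangent bundle does not. In higher rank our inverse is a finite composition of projections, and we do not give a closed formula for it.

Third, the curvature hypothesis cannot be relaxed. Over a point where the twistor space is not integrable, every $\db$-closed $(0,N)$-form with values in $H^{-2n+2-m}$ vanishes on the fiber (Theorem \ref{weyl}).

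Several of the methods come from elsewhere. The use of a codifferential follows Kostant \cite{K} and the construction of BGG sequences \cite{CSS,CD}. Splitting by Casimir operators is due to \v Cap and Sou\v cek \cite{CS1}, whose relative BGG sequences \cite{CS2} are close to the dominant case of Theorem \ref{class}. Lemma \ref{homot} is a homotopy form of the Casselman--Osborne lemma \cite{CO}. Lemma \ref{transl} uses the Jantzen--Zuckerman translation principle, in the manner of \cite{ER} and \cite{ESh}.

In \S1 we fix notation and recall the Penrose transform. Line bundles are treated in \S2, bundles of any rank in \S3, and non-integrable twistor spaces in \S4.

\section{The Penrose transform}

Let $M$ be a Riemannian spin manifold of dimension $2n\ge4$, and let $V$ be a vector bundle on $M$ with a connection. Put $K=\Spin(2n)$ and let $\mathcal S\to M$ be the spin frame bundle. The twistor space is $p:Z=\mathcal S/\widetilde{\mathrm U}(n)\to M$. Its fibers $Z_x$ have complex dimension $N$. The other twistor space is obtained by reversing the orientation.

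Choose a basis $u_a,\bar u_a$ $(1\le a\le n)$ of $\C^{2n}$ with $g(u_a,\bar u_b)=\delta_{ab}$ and $g(u_a,u_b)=0$, and let $\ep_a$ be the weight of $u_a$. Identify $\mathfrak{so}(2n,\C)$ with $\bigwedge^2\C^{2n}$ by $(v\wedge v')v''=g(v',v'')v-g(v,v'')v'$. Put $X_{ab}=u_a\wedge u_b$ and $\bar X_{ab}=\bar u_a\wedge\bar u_b$. Elements of this Lie algebra also denote vertical vector fields on $\mathcal S$, and $\nabla_v$ is the standard horizontal field, coupled to $V$. Then
\begin{equation}\label{br}
[X,\nabla_v]=\nabla_{Xv},\qquad[\nabla_v,\nabla_{v'}]=-R(v,v')+R^V(v,v'),
\end{equation}
where $R(v,v')=W(v,v')+\Sch v\wedge v'+v\wedge\Sch v'$, with $W$ the Weyl tensor and $\Sch$ the Schouten tensor.

The bundle $T^{0,1}Z$ is spanned by the images of the $\nabla_{\bar u_a}$ and the $\bar X_{ab}$. Let $\theta^a$ and $\eta^{ab}$ be the dual forms, and let $\iota_{ab}=-\iota_{ba}$ be contraction with $\bar X_{ab}$. The line bundle $H$ is associated with $\det^{1/2}$. We write $\Omega^i$ for the $(0,i)$-forms with values in $H^k\otimes p^*V$, and regard them as equivariant polynomials in $\theta,\eta$ with coefficient functions on $\mathcal S$. The degree in $\theta$ is called the \emph{level}. By \eqref{br}, $\db=\db_0+\db_1+\db_2$, where
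\begin{equation}\label{dbar}
\db_0=\sum_{a<b}\eta^{ab}\bar X_{ab},\quad
\db_1=\sum_a\theta^a\nabla_{\bar u_a},\quad
\db_2=\sum_{a<b}\theta^a\theta^b\,\iota\bigl(R(\bar u_a,\bar u_b)\bigr).
\end{equation}
Here vector fields act on the coefficients, and $\iota$ contracts with the $\bar X$-component of its argument.

Put $W^Z=W$ if $n\ge3$ and $W^Z=W^+$ if $n=2$. The functions $W(\bar u_a,\bar u_b,\bar u_c,\bar u_e)$ all vanish over $x$ if and only if $W^Z_x=0$, and $Z$ is integrable if and only if $W^Z=0$ (\cite{AHS}, \cite{OR}). \emph{Until \S4 we assume $W^Z=0$ and $R^V(\bar u_a,\bar u_b)=0$.} Then $W(\bar u_a,\bar u_b)=0$ and $\db^2=0$. The holomorphic structures of $Z$ and $H$ are conformally invariant, with $H$ of conformal weight $\frac12$. Weight $c$ means multiplication by $e^{cf}$ when $g$ becomes $e^{2f}g$.

All sequences below have their entries all in $\mathbb Z$ or all in $\frac12+\mathbb Z$. A sequence $y$ is \emph{regular} if the $|y_a|$ are distinct, and \emph{singular} otherwise. Put
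\[
\ell(y)=\#\{a<b:\ y_a+y_b<0\},\qquad\rho_0=(n-1,\dots,1,0).
\]
For regular $y$ of length $n$, let $\mathbb V_y$ be the irreducible $K$-module whose highest weight plus $\rho_0$ is conjugate to $y$ under permutations and even numbers of sign changes. Let $\bd wy$ be the associated bundle on $M$ with conformal weight $w-n$. Let $C_K$ be the Casimir operator of $K$, shifted so that it acts on $\mathbb V_y$ by $|y|^2$.

The adjoint of $\db_0$ along the fibers, and the corresponding Laplacian, are
\[
\delta=-\sum_{a<b}\iota_{ab}X_{ab},\qquad\square_0=\db_0\delta+\delta\db_0 .
\]

\begin{thm}[Bott \cite{B}, Kostant \cite{K}]\label{BK}
Let $\mu$ be strictly decreasing, and let $U_\mu$ be the bundle on $Z_x$ associated with the $\widetilde{\mathrm U}(n)$-module of highest weight $\mu-\rho_0$. On $U_\mu$-valued $(0,\bullet)$-forms, $\square_0=\frac12(C_K-|\mu|^2)$. Its kernel is zero if $\mu$ is singular. Otherwise it is one copy of $\mathbb V_\mu$, in degree $\ell(\mu)$.
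\end{thm}

Let $\la=(\la_0>\dots>\la_n)$, and let $\la^q$ be $\la$ with $\la_q$ omitted. Whenever $\la^q$ is regular, put
\[
T_q=\bd{\la_q}{\la^q},\qquad\deg T_q=q+\ell(\la^q).
\]
Let $T^i$ be the sum of the $T_q$ of degree $i$. These are the bundles which occur in the Penrose transform \cite{BE}.

To $H^k$ we attach $\la_i=\frac k2+n-i$. Along a fiber, forms of level $q$ then take values in $U_{\la^q}\otimes V_x$. The pairs $(q,\ell(\la^q))$ with $\la^q$ regular are as follows.
\begin{equation}\label{table}
\begin{array}{l|l}
k\ge0&(q,0),\ 0\le q\le n\\
k=-1&(n-1,0),\ (n,0)\\
k=-2&(n-2,1),\ (n,0)\\
-2n+2<k<-2&\text{none}\\
k=-2n+2&(0,N),\ (2,N-1)\\
k=-2n+1&(0,N),\ (1,N)\\
k\le-2n&(q,N),\ 0\le q\le n
\end{array}
\end{equation}
In particular, \emph{in each degree the fiberwise harmonic forms occur in at most one level}. Let $j:\Gamma(T^i\otimes V)\to\Omega^i$ be the inclusion of the harmonic forms and $\pi$ the harmonic projection, so that $\pi j=1$. Let $\GG$ be the Green operator along the fibers, so that $\square_0\GG=\GG\square_0=1-j\pi$.

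For $k=-2n+2-m$, the bundle $T_0$ is the $m$-th Cartan power of a half-spin bundle. The theorem of Hitchin and Murray says that $\pi$ maps $H^N(Z,H^k\otimes p^*V)$ isomorphically onto the kernel of $d_m$, the conformal Laplacian for $m=0$ and the Dirac operator for $m>0$.

\section{The inverse Penrose transform for line bundles}

Define
\[
B_a=\sum_b\theta^b\iota_{ba},\qquad D=\sum_aB_a\nabla_{u_a},\qquad S=\sum_{a,b}\Sch(u_a,u_b)B_aB_b .
\]
The $B_a$ commute with one another, preserve the degree, and raise the level by one. In flat coordinates $D$ is the operator of \cite{I1}.

\begin{defn}\label{defQ}
For $\phi\in\Gamma(T_q\otimes V)$ put $\QQ\phi=\sum_{r=0}^{n-q}\omega_r$, where
\[
\omega_{-1}=0,\qquad\omega_0=j\phi,\qquad\omega_r=\GG(D\omega_{r-1}-S\omega_{r-2}).
\]
\end{defn}

With $A=S-D$, this is $\QQ=(1+\GG A)^{-1}j$. We also put
\[
\PP=\pi(1+A\GG)^{-1},\qquad h=\delta\GG(1+A\GG)^{-1},\qquad d=\pi\db\QQ .
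\]
The inverses are finite geometric series, since $A$ raises the level.

\begin{thm}\label{line}
Let $k$ be any integer.
\begin{enumerate}
\item $\QQ\phi$ is the only form $\omega$ of degree $\deg T_q$ with $\pi\omega=\phi$, $\delta\omega=0$ and $\delta\db\omega=0$.
\item We have $d^2=0$ and
\[
\db\QQ=\QQ d,\qquad\PP\db=d\PP,\qquad\PP\QQ=1,\qquad1-\QQ\PP=\db h+h\db .
\]
\item The operators $\QQ$, $\PP$, $h$ and $d$ are conformally invariant.
\end{enumerate}
\end{thm}

For $k=-2n+2-m$ we have $\PP=\pi$ on $\Omega^N$. Hence $\ker d=\ker d_m$ on $\Gamma(T_0\otimes V)$, and $\QQ$ inverts the transform of Hitchin and Murray.

The Green operator can be eliminated from Definition \ref{defQ}. If $\ell(\la^q)=0$ or $q=n$, then the $B_a$ kill $j\phi$ and $\QQ=j$. In the other cases put
\[
\nu=\max_{i\ne q}|\la_i|-\la_q,\qquad\alpha_r=r(r+\nu),\qquad\beta_r=\alpha_r-r-n+q .
\]

\begin{thm}\label{explicit}
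Let $\ell(\la^q)>0$ and $q<n$.
\begin{enumerate}
\item If $q=0$, or if $k$ is $-2$ or $-2n+2$, then $\alpha_r\omega_r=D\omega_{r-1}-S\omega_{r-2}$. If moreover the metric is Einstein, or $n=2$, then $\QQ=\nu!\,F^{(\nu)}(D)j$.
\item In the remaining cases, where $k\le-2n+1$ and $0<q<n$,
\[
\alpha_r\beta_r\,\omega_r=(\alpha_r+\beta_r-\square_0)(D\omega_{r-1}-S\omega_{r-2}).
\]
If the metric and $V$ are flat, then
\[
\QQ=\nu!\Bigl(F^{(\nu)}(D)+\frac{F^{(\nu+1)}(D)\,(\nu+1-\square_0)D}{2q-k-2n}\Bigr)j .
\]
\end{enumerate}
\end{thm}

For $q=0$ and $k=-2n+2-m$ we have $\nu=n+m-2$, so (1) contains the formulas of Inoue and Woodhouse. The proofs of the two theorems rest on the following lemma.

\begin{lem}\label{box}
\begin{enumerate}
\item The operator $\delta$ is conformally invariant, and $\delta^2=0$.
\item The operator $\square=\db\delta+\delta\db$ is equal to $\square_0-D+S$.
\item The operator $\delta$ commutes with $D$, $S$ and $\GG$.
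\end{enumerate}
\end{lem}

\begin{proof}
(1) The $X_{ab}$ commute, so $\delta^2=0$. The brackets $[X_{ab},\nabla_{\bar u_c}]$ and $[X_{ab},\bar X_{ce}]$ are annihilated by all $\theta$ and $\eta$. Hence the action of $X_{ab}$ on the coefficients of $\omega$ gives the contraction of $\partial\omega$ with $X_{ab}$, where $\partial$ is the $(1,0)$-part of the covariant exterior derivative. So $-\delta\omega$ is the contraction of $\partial\omega$ with the bivector dual to the K\"ahler metric of the fibers. This involves only that metric, the complex structure of $Z$, and the connection of $H^k\otimes p^*V$ along the fibers. A conformal change leaves these unaltered, since it rescales $H$ by a function on $M$.

(2) We have $X_{ab}\bar u_c=\delta_{bc}u_a-\delta_{ac}u_b$. By \eqref{br},
\[
\delta\db_1+\db_1\delta=\sum_{a<b}\sum_c\theta^c\iota_{ab}[X_{ab},\nabla_{\bar u_c}]=\sum_{a,b}\theta^b\iota_{ab}\nabla_{u_a}=-D .
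\]
Since $W(\bar u_a,\bar u_b)=0$, we have $\db_2=-\sum_{c,e}\Sch(\bar u_c,u_e)\theta^cB_e$. Therefore
\[
\delta\db_2+\db_2\delta=\sum_{a<b}\sum_{c,e}\Sch(X_{ab}\bar u_c,u_e)\,\iota_{ab}\theta^cB_e=S .
\]

(3) The $\iota_{ab}$ commute with the $B_c$. Since $X_{ab}u_c=0$, the $X_{ab}$ commute with $\nabla_{u_c}$ and $\Sch(u_c,u_e)$. The assertion on $\GG$ is Hodge theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Fix a degree, and let $q$ be the level of the harmonic forms in it. (If there are none, read $j=\pi=0$.) The projection $\pi$ kills forms of level greater than $q$. Hence $\pi\QQ=\PP\QQ=1$, $\pi A\QQ=0$ and $\PP Aj=0$.

From $\QQ=j-\GG A\QQ$ we get $\square_0\QQ=-A\QQ$, that is, $\square\QQ=0$. The component of lowest level of a non-zero element of $\ker\square$ is harmonic, so $\pi$ is injective on $\ker\square$. Thus $\ker\square=\im\QQ$. Lemma \ref{box} (3) and $\delta j=0$ give $\delta\QQ=0$, and then $\delta\db\QQ=\square\QQ=0$. Conversely, $\delta\omega=\delta\db\omega=0$ implies $\square\omega=0$. This proves (1).

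Next, we have
\[
\square=(1+A\GG)\square_0+Aj\pi,\qquad\square\,\GG(1+A\GG)^{-1}=1-j\PP .
\]
The first identity gives $\PP\square=0$, and the second then gives $\im\square=\ker\PP$. Hence
\[
\Omega^i=\ker\square\oplus\im\square ,
\]
and $\QQ\PP$ is the projection onto the first summand. Both $\db$ and $\delta$ commute with $\square$ and so preserve the summands. Since $\delta$ kills $\ker\square$, the operator $h$ vanishes on $\ker\square$ and equals $\delta\square^{-1}$ on $\im\square$. This proves (2).

By Lemma \ref{box} (1), $\square$ is conformally invariant, and so are $\QQ\PP$ and $h$. The forms of level at least $q$ make up the $q$-th power of the ideal of forms vanishing on the fibers, which is invariant. An element of $\ker\square$ lies in this power. Its component of level $q$ changes with conformal weight $\frac k2-q=\la_q-n$, which is the weight of $T_q$. So $\pi:\ker\square\to\Gamma(T_q\otimes V)$ is invariant, and (3) follows.
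\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
In level $q+r$, Theorem \ref{BK} reads
\begin{equation}\label{ev}
\square_0=\tfrac12\bigl(C_K-|\la^q|^2+(\la_q-r)^2-\la_q^2\bigr).
\end{equation}

Suppose first that $k$ is $-2$ or $-2n+2$. Then $\mathbb V_{\la^q}$ is trivial, so the coefficients of $j\phi$ are constant on the fibers of $\mathcal S$. We use induction on $r$. The coefficients of $D\omega_{r-1}-S\omega_{r-2}$ are combinations of the functions $\Phi(u_{a_1},\dots,u_{a_r})$ for a tensor field $\Phi$. It may be taken symmetric because the $B_a$ commute, and trace-free because $g(u_a,u_b)=0$. So $C_K$ acts by $|\rho_0+r\ep_1|^2$, and \eqref{ev} gives $\square_0=r(r+n-1-\la_q)=\alpha_r$.

In all other cases $\ell(\la^q)=N$ and $\nu=-\la_n-\la_q$. Since $j\phi$ has top degree in $\eta$ and $\delta j\phi=0$, its coefficients are killed by all $X_{ab}$. It takes values in the irreducible module $\tau_0=\bigwedge^q\theta\otimes\bigwedge^N\eta\otimes\det^{k/2}$. The lowest weight of $\tau_0$ is $-\mu$, where
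\[
\mu+\rho_0=(-\la_n,\dots,-\la_{q+1},-\la_{q-1},\dots,-\la_0).
\]
Let $\tau_r$ be the span of the $B_{a_1}\cdots B_{a_r}\tau_0$. Let $\mathcal A_r$ be the space of forms with values in $\tau_r$ whose coefficients are killed by all $X_{ab}$. As in Lemma \ref{box} (3), $D\mathcal A_{r-1}$ and $S\mathcal A_{r-2}$ lie in $\mathcal A_r$.

The weight of $B_a$ is $-\ep_a$. By Pieri's rule, $\tau_r$ has at most two components, with lowest weights $-\mu'$ where
\[
\mu'=\mu+r\ep_1\qquad\text{or}\qquad\mu'=\mu+(r-1)\ep_1+\ep_{n-q+1}.
\]
The second is absent if $q=0$. By the Borel--Weil theorem, $C_K$ acts by $|\mu'+\rho_0|^2$ on the anti-holomorphic sections of such a component. Substituting in \eqref{ev}, we find that $\square_0$ acts on the two parts of $\mathcal A_r$ by $\alpha_r$ and $\beta_r$. Both are positive for $r\ge1$, and the recursions follow.

If the metric is Einstein then $S=0$, and if $n=2$ then $B_aB_b=0$. The recursion in (1) then gives $\omega_r=f_rD^rj\phi$ with $f_r=\nu!/(r!\,(\nu+r)!)$. These are the coefficients of $\nu!\,F^{(\nu)}$.

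Finally, let the metric and $V$ be flat in case (2). We claim that
\begin{equation}\label{dc}
[[\square_0,D],D]=2D^2 .
\end{equation}
Write $\nabla_{u_a}=\sum_i\xi_{ia}\,\partial/\partial x_i$, where the $\xi_{ia}$ are matrix coefficients of $\C^{2n}$. Their products, symmetrized in both pairs of indices, are matrix coefficients of the trace-free symmetric square. On these two modules $C_K-|\rho_0|^2$ is $2n-1$ and $4n$. Since $C_K$ has order two, $[[C_K,D],D]=(4n-2(2n-1))D^2=2D^2$. The term $(\la_q-r)^2$ in \eqref{ev} also contributes $2D^2$, and \eqref{dc} follows.

Put $\psi=(\nu+1-\square_0)Dj\phi$. From \eqref{dc} and $\square_0j=0$ we obtain
\[
\square_0D^rj\phi=\alpha_rD^rj\phi-rD^{r-1}\psi .
\]
Since $D^rj\phi\in\mathcal A_r$, it follows that $\square_0D^{r-1}\psi=\beta_rD^{r-1}\psi$. Using $r(\beta_r-\beta_1)=(r-1)\alpha_r$ and $\alpha_rf_r=f_{r-1}$, we see that
\[
\omega_r=f_r\Bigl(D^rj\phi+\frac r{\beta_1}D^{r-1}\psi\Bigr)
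\]
solves $\square_0\omega_r=D\omega_{r-1}$. As $\beta_1=2q-k-2n$, summation over $r$ gives the formula.
\end{proof}

\section{The inverse Penrose transform for homogeneous vector bundles}

The group $G=\Spin_0(2n+1,1)$ acts on $S^{2n}$. Its complexified Lie algebra is $\g=\mathfrak{so}(2n+2,\C)$. The space $Z(S^{2n})$ is the variety of pure spinors of $\g$. It has dimension $N+n$, and its isotropy algebra has Levi factor $\gl(n+1)$. We use weights $\ep_0,\dots,\ep_n$, where the $\ep_0$-coordinate is the conformal weight.

For $\la=(\la_0>\dots>\la_n)$, let $\mathbb E_\la$ be the $\gl(n+1)$-module of highest weight $\la-(n,\dots,1,0)$, and let $E_\la$ be the associated holomorphic bundle. These are all the irreducible homogeneous bundles, and the notation agrees with that of \S1 for $H^k$. We write $\Omega(E)$ for the Dolbeault complex of a homogeneous bundle $E$.

An \emph{invariant operator} is a $G$-equivariant operator over $S^{2n}$ which is a differential operator in the base variables, its coefficients being continuous operators along the fibers. By Liouville's theorem, the bundles $E_\la$ and all invariant operators are defined on every conformally flat spin manifold, and they may be twisted by a flat bundle. So it suffices to work on the sphere.

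Over $\R^{2n}$, an element of $\Omega(E_\la)$ is an equivariant function on $\R^{2n}\times K$ with values in $\bigwedge(\theta,\eta)\otimes\mathbb E_\la$. Here $\theta^a$ has weight $\ep_a-\ep_0$ and $\eta^{ab}$ has weight $\ep_a+\ep_b$. We grade this space by
\[
w=n+(\text{conformal weight}).
\]
The finite filtration by upper bounds for $w$ is $G$-invariant. Each graded piece decomposes under $K$ into bundles $\bd wy$, with finite multiplicities. We call these bundles the \emph{constituents}.

An invariant operator commutes with translations and dilations, so its terms with $r$ derivatives in the base lower $w$ by $r$. Hence it preserves the filtration, and its \emph{graded part} contains no such derivatives. The graded part of $\db$ is $\db_0+\kappa$, where $\kappa=\sum_a\theta^a\bar u_a$, and the translation $\bar u_a$ acts on $\mathbb E_\la$ as a root vector for $\ep_0-\ep_a$.

By Kostant's theorem \cite{K}, the cohomology of $\kappa$ on $\bigwedge\theta\otimes\mathbb E_\la$ in level $q$ is the $\gl(n)$-module of highest weight $\la^q-\rho_0$, placed at $w=\la_q$. Moreover, this module occurs only once in $\bigwedge\theta\otimes\mathbb E_\la$ at that value of $w$. By Theorem \ref{BK}, the cohomology of $\db_0+\kappa$ is therefore $\Gamma(T^\bullet)$. This identification is the Penrose transform on the graded complex.

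\begin{defn}\label{definv}
An \emph{invariant inverse Penrose transform} for $E_\la$ consists of invariant operators which make $\Gamma(T^\bullet)$ a complex, and an invariant chain map $\QQ:\Gamma(T^\bullet)\to\Omega(E_\la)$ whose graded part induces the identity of $T^\bullet$.
\end{defn}

Since the filtration is finite, such a $\QQ$ induces an isomorphism in cohomology over every conformally flat spin manifold.

\begin{thm}\label{class}
The following conditions are equivalent.
\begin{enumerate}
\item $E_\la$ has an invariant inverse Penrose transform.
\item $H^i(Z(S^{2n}),E_\la)=0$ for $0<i<N+n$.
\item $\la$ is singular, or $\la_{n-1}+\la_n>0$, or $\la_0+\la_1<0$.
\end{enumerate}
If they hold, $\QQ$ can be chosen to have an invariant homotopy inverse $\PP$ with $\PP\QQ=1$, the homotopy also being invariant. If they fail, no complex of invariant operators on $T^\bullet$ computes the cohomology of $E_\la$ over the sphere.
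\end{thm}

By Bott's theorem \cite{B}, the cohomology of $E_\la$ over the sphere is zero if $\la$ is singular, and otherwise is non-zero exactly in degree $\ell(\la)$. So (2) and (3) are equivalent. We prove that (3) implies (1) by four lemmas, and then prove the last assertion.

Let $\mathcal Z$ be the center of the enveloping algebra $\mathcal U$ of $\g$. It acts on local holomorphic sections of $E_\la$ by the character $\chi=\chi_\la$ with Harish-Chandra parameter $\la$, and on sections of $\bd wy$ by $\chi_{(w,y)}$. Two characters agree if and only if their parameters differ by a permutation and an even number of sign changes. We normalize the Casimir element $C$ so that $\chi_\la(C)=|\la|^2$.

For any homogeneous holomorphic bundle $E$, the action of $X\in\g$ on $\Omega(E)$ is a sum $X'+X''$ of two commuting actions by chain maps. The first is determined by $X'(s\otimes\bar\alpha)=Xs\otimes\bar\alpha$, for local holomorphic sections $s$ and anti-holomorphic forms $\bar\alpha$. The second is $X''=\db\iota_X+\iota_X\db$, where $\iota_X$ is contraction with the $(0,1)$-part of the vector field of the action. For $z\in\mathcal Z$, write $z'$ for the first action. On $\Omega(E_\la)$ we have $z'=\chi(z)$.

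\begin{lem}\label{homot}
For $z\in\mathcal Z$ there is an invariant operator $h_z$ on $\Omega(E)$ with $z-z'=\db h_z+h_z\db$.
\end{lem}

\begin{proof}
Let $\Delta$ be the coproduct of $\mathcal U$. Then $\Delta z-z\otimes1$ is an invariant element of $\mathcal U\otimes\mathcal U\g$. The multiplication map $\mathcal U\otimes\mathcal U\otimes\g\to\mathcal U\otimes\mathcal U\g$ is a surjection of locally finite $\g$-modules. So this element has an invariant preimage $\sum c_i\otimes X_i$, with $c_i\in\mathcal U\otimes\mathcal U$. Let $c_i$ act through the two actions and put $h_z=\sum c_i\iota_{X_i}$. Since the $c_i$ commute with $\db$, we get $\db h_z+h_z\db=\sum c_iX_i''=z-z'$.
\end{proof}

Consequently, a direct summand of the complex on which some $z-z'$ is invertible is contractible. We write $\simeq$ for homotopy equivalence by invariant maps and invariant homotopies. Put $\mathbb T=\C^{2n+2}$, the vector representation.

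\begin{lem}\label{primary}
Let $\WW$ be a term of $\Omega(E_\mu)$, or $\Gamma\bd wy$, or the tensor product of one of these with $\mathbb T$. Let $\WW_\chi$ be the subspace on which every $z-\chi(z)$ is nilpotent.
\begin{enumerate}
\item $\WW_\chi$ is the image of an invariant projection which commutes with invariant operators.
\item $\WW_\chi$ has a finite filtration whose quotients are the section spaces of the constituents of character $\chi$. If there is just one, say $T$, then $\WW_\chi\cong\Gamma(T)$ by invariant operators.
\item $\Omega(E_\la)\simeq\Omega(E_\la)_\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
On the graded piece of weight $w$ we have $C=w^2+C_K$, which is elliptic and self-adjoint along the fibers. Hence the filtration has a finite invariant refinement with two kinds of quotients: those on which $C-|\la|^2$ is invertible, and spaces $\Gamma\bd wy$ with $w^2+|y|^2=|\la|^2$.

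By Fitting's lemma, $\WW$ is the direct sum of a part on which $C-|\la|^2$ is invertible and a part on which it is nilpotent. The projections and the inverse are obtained from $C$ and the Green operators of the quotients by finitely many sums and products, so they are invariant operators. The nilpotent part has a finite filtration on whose quotients $\mathcal Z$ acts by characters. It therefore splits into generalized eigenspaces by means of elements of $\mathcal Z$. This proves (1) and (2).

On each summand other than $\WW_\chi$, some $z-\chi(z)$ is invertible. So (3) follows from Lemma \ref{homot}.
\end{proof}

Call $\la$ \emph{good} if $\Omega(E_\la)\simeq\Gamma(\widetilde T^\bullet)$, where $\widetilde T^\bullet$ is a sum of bundles $\bd wy$ with distinct values of $w$. The graded part of the differential of $\widetilde T^\bullet$ is then zero. Taking graded parts of the equivalence identifies $\widetilde T^\bullet$ with $T^\bullet$, and yields an invariant inverse $\QQ$ with a homotopy inverse $\PP$. The graded part of $\PP\QQ$ is the identity, so we may replace $\PP$ by $(\PP\QQ)^{-1}\PP$. Thus it is enough to show that (3) of Theorem \ref{class} implies that $\la$ is good.

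By a \emph{pair} of $\la$ we mean two entries $s,-s$ with $s>0$.

\begin{lem}\label{extreme}
The sequence $\la$ is good in each of the following cases: (a) it has at least two pairs; (b) $\la_{n-1}+\la_n>0$; (c) $\la_0+\la_1<0$; (d) $\la_0+\la_n=0$.
\end{lem}

\begin{proof}
We show that the only constituents of $\Omega(E_\la)$ of character $\chi$ are the $T_q$, each occurring once. Their degrees are $q$ in case (b) and $N+q$ in case (c), and in case (d) we have $\deg T_n=\deg T_0+1$. So there is at most one in each degree, and Lemma \ref{primary} applies. Let $\bd wy$ be such a constituent, with $y$ dominant.

(a) Since $y$ is regular and $(w,y)$ is conjugate to $\la$, there are none.

(b) Suppose it occurs in degree $r$ in $\eta$, and let $\sigma$ denote the sum of the entries of a sequence. By Frobenius reciprocity, $\mathbb V_y$ shares a $\gl(n)$-type with the part of weight $w$ of $\bigwedge^r\eta\otimes\bigwedge\theta\otimes\mathbb E_\la$. The $\gl(n)$-weights $\gamma$ of the latter satisfy $\sigma(\gamma+\rho_0)=\sigma(\la)-w+2r$. Those of $\mathbb V_y$ satisfy $\sigma(\gamma+\rho_0)\le\sigma(y)$, with equality only in the $\gl(n)$-submodule of highest weight $y-\rho_0$. Hence
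\[
\sigma(\la)+2r\le w+\sigma(y).
\]
Any two entries of $\la$ have a positive sum. So $w+\sigma(y)\le\sigma(\la)$, with equality only if $(w,y)$ is a permutation of $\la$. Thus $r=0$ and $(w,y)=(\la_q,\la^q)$ for some $q$, and the common type has highest weight $\la^q-\rho_0$. By Kostant's theorem it occurs once.

(c) Let $K_Z$ be the canonical bundle. We have $E_\la^*\otimes K_Z=E_{\la^*}$ with $\la^*=(-\la_n,\dots,-\la_0)$. Exterior product and integration over the fibers pair the constituent $\bd wy$ of $\Omega(E_\la)$ with the constituent $\bd{-w}{-y}$ of $\Omega(E_{\la^*})$. Apply (b) to $\la^*$.

(d) Since $y$ is regular, $w$ is $\la_0$ or $\la_n$. These are the largest and the smallest values of $w$ on $\bigwedge\theta\otimes\mathbb E_\la$. The corresponding pieces are irreducible under $\gl(n)$, of levels $0$ and $n$, with highest weights $\la^0-\rho_0$ and $\la^n-\rho_0$. We have $|y|=|\la^0|=|\la^n|$. By Theorem \ref{BK} the constituent is harmonic, so it is the single copy of $T_0$ or of $T_n$.
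\end{proof}

\begin{lem}\label{transl}
If $\la$ has exactly one pair $\pm s$, then $\la$ is good.
\end{lem}

\begin{proof}
We use induction on $\sum_i\max(|\la_i|-s,0)$. If this is zero, Lemma \ref{extreme} (d) applies. Otherwise let $\epsilon t$, with $\epsilon=\pm1$, be the entry with the smallest absolute value $t>s$. Define $\mu$ by changing one entry of $\la$:
\begin{itemize}
\item[(i)] if $t>s+1$, replace $\epsilon t$ by $\epsilon(t-1)$;
\item[(ii)] if $t=s+1$, replace $-\epsilon s$ by $-\epsilon(s+1)$.
\end{itemize}
Then $\mu$ is strictly decreasing and has exactly one pair $\pm s'$, where $s'=s$ in case (i) and $s'=s+1$ in case (ii). The sum above is smaller for $\mu$. So $\Omega(E_\mu)\simeq\Gamma(T_\mu^\bullet)$, where $T_\mu^\bullet$ consists of two bundles $\bd{s'}{y_+}$ and $\bd{-s'}{y_-}$.

The bundle $E_\mu\otimes\mathbb T$ has a homogeneous filtration. Its quotients are the $E_{\mu\pm\ep_i}$ with $\mu\pm\ep_i$ strictly decreasing, each once, and $E_\la$ is one of them. On these quotients $C'$ acts by $|\mu|^2+1\pm2\mu_i$. Only $E_\la$ gives the value $|\la|^2$. Indeed, in case (i), $\mu$ has just one entry of absolute value $t-1$. In case (ii), the only other candidate changes $\epsilon(s+1)$ into $\epsilon s$, which is already an entry of $\mu$.

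A polynomial in $C'$ therefore splits the complex as
\[
\Omega(E_\mu)\otimes\mathbb T=\Omega(E_\mu\otimes\mathbb T)\cong\Omega(E_\la)\oplus\widetilde\Omega,
\]
with $C'-|\la|^2$ invertible on $\widetilde\Omega$. On $\widetilde\Omega_\chi$ the operator $C-|\la|^2$ is nilpotent and commutes with $C'$. So $C-C'$ is invertible there, and $\widetilde\Omega_\chi$ is contractible. By Lemma \ref{primary},
\[
\Omega(E_\la)\simeq\Omega(E_\la)_\chi\simeq\bigl(\Omega(E_\mu)\otimes\mathbb T\bigr)_\chi\simeq\bigl(\Gamma(T_\mu^\bullet)\otimes\mathbb T\bigr)_\chi .
\]

The constituents of $\bd wy\otimes\mathbb T$ are the $\bd{w\pm1}y$ and the $\bd w{y\pm\ep_a}$ with $y\pm\ep_a$ regular, each once. Take $\bd wy=\bd{\pm s'}{y_\pm}$ and compare absolute values with those of $\la$. In case (i), a constituent of character $\chi$ must raise the one entry of absolute value $t-1$ to absolute value $t$. In case (ii), it must lower an absolute value $s+1$ to $s$. This cannot be done in $y_\pm$, which already has an entry of absolute value $s$, so it is done in $w$.

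In both cases each of the two bundles contributes at most one constituent, and their values of $w$ are $s$ and $-s$ respectively. By Lemma \ref{primary} (2), $\la$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Lemmas \ref{extreme} and \ref{transl} show that (3) implies (1), with the additional statement on $\PP$. Suppose that (3) fails, so that $\la$ is regular. Let $a_0>\dots>a_n$ be the absolute values of its entries, and let $T_{(i)}$ be the bundle $T_q$ with $|\la_q|=a_i$. The $n$ entries of largest absolute value are neither all positive nor all negative. So for some $t\le n-2$, the entries of absolute values $a_t$ and $a_{t+1}$ have opposite signs.

We use the classification of invariant differential operators on the sphere (\cite{BC}; see also \cite{ESl}). For regular $\la$, it shows the following. If there is a non-zero invariant operator between bundles $\bd wy$ and $\bd{w'}{y'}$ of character $\chi_\la$ with $|w|\ne|w'|$, then $\{|w|,|w'|\}=\{a_i,a_{i+1}\}$ for some $i$, and $w,w'$ have the same sign unless $i=n-1$. Hence there is no non-zero invariant operator between $T_{(t)}$ and $T_{(t+1)}$.

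Now restrict to $\Spin(2n+1)\subset G$, and label its irreducible modules by $\gamma$, the highest weight plus the half sum of the positive roots. By Frobenius reciprocity and the branching rule, for dominant $y$ the module $\gamma$ occurs in $\Gamma(S^{2n},\bd wy)$ if and only if
\[
\gamma_1>y_1>\gamma_2>\dots>\gamma_n>|y_n|,\qquad\gamma_a-y_a\in\tfrac12+\mathbb Z .
\]
Consider the infinitely many modules
\[
\gamma=\bigl(\gamma_1,\ a_1+\tfrac12,\dots,a_t+\tfrac12,\ a_{t+2}+\tfrac12,\dots,a_n+\tfrac12\bigr),\qquad\gamma_1>a_0 .
\]
They occur in $T_{(t)}$ and $T_{(t+1)}$. They occur in no other $T_{(i)}$, because $\gamma$ has no entry between $a_{t+1}$ and $a_t$. So they all survive in the cohomology of any complex of invariant operators on $T^\bullet$. But $Z(S^{2n})$ is compact, and the cohomology of $E_\la$ is finite dimensional. This proves the last assertion, and shows that (1) implies (3).
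\end{proof}

\begin{rem}
For $H^k$, Theorem \ref{BK} shows that every constituent of character $\chi$ is harmonic. An invariant operator from $\Gamma(T_q)$ to the forms of degree $\deg T_q$ therefore takes values in a copy of $\Gamma(T_q)$, and is a constant multiple of the operator $\QQ$ of \S2. In particular, the formula of \cite{I1} is the only invariant one.
\end{rem}

\section{Non-integrable twistor spaces}

We now make no assumption on the curvature of $M$, and take $V$ to be the trivial line bundle. The operator $\db$ is still given by \eqref{dbar}.

\begin{thm}\label{weyl}
Let $k\le-2n+2$, and let $\omega\in\Omega^N$ satisfy $\db\omega=0$. If $W^Z_x\ne0$, then the restriction of $\omega$ to $Z_x$ is identically zero. In particular $(\pi\omega)(x)=0$.
\end{thm}

The conformal Laplacian has positive solutions near every point. Hence all of its local solutions are Penrose transforms of $\db$-closed forms if and only if $W^Z=0$.

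\begin{proof}
Write the component of level $0$ as $\omega_0=f\,\eta^{\mathrm{top}}$. Equivariance means that $Xf=-(\frac k2+n-1)(\tr X)f$ for $X\in\gl(n)$. Fix $a<b$ and decompose
\[
R(\bar u_a,\bar u_b)=Y+Y_0+Y_-,
\]
where $Y=\sum_{c<e}\sigma^{ab}_{ce}X_{ce}$, $Y_0\in\gl(n)$ and $Y_-=\sum_{c<e}\tau_{ce}\bar X_{ce}$. Up to sign, $\sigma^{ab}_{ce}=W(\bar u_a,\bar u_b,\bar u_c,\bar u_e)$. If $\bar X$ is a combination of the $\bar X_{ce}$, the derivative of $R(\bar u_a,\bar u_b)$ along $\bar X$ is $-[\bar X,R(\bar u_a,\bar u_b)]$. Taking components, we get
\begin{equation}\label{der}
\bar X\sigma^{ab}_{ce}=0,\qquad\bar X(\tr Y_0)=-\tr[\bar X,Y],\qquad\sum_{c<e}\bar X_{ce}\tau_{ce}=-(n-1)\tr Y_0 .
\end{equation}

We have $\db_0^2=0$, $\db_0\db_1+\db_1\db_0=0$ and $\db_0\omega_0=0$. So the component of level $2$ of $\db^2\omega=0$ is $(\db_1^2+\db_0\db_2)\omega_0=0$. Its coefficient of $\theta^a\theta^b\eta^{\mathrm{top}}$ is
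\[
-(Y+Y_0+Y_-)f+\sum_{c<e}\bar X_{ce}(\tau_{ce}f)=0 .
\]
By \eqref{der} and equivariance, this reduces to
\begin{equation}\label{flow}
Yf=\tfrac k2(\tr Y_0)f .
\end{equation}

At a point where $f\neq0$, freeze the coefficients of $Y$, and put $|Y|^2=\sum_{c<e}|\sigma^{ab}_{ce}|^2$. Then $\tr[\bar Y,Y]=2|Y|^2$. Differentiating \eqref{flow} along $\bar Y$ and using \eqref{der}, we obtain $\bar YY\log f=-k|Y|^2$. By equivariance, $[Y,\bar Y]\log f=(k+2n-2)|Y|^2$, so $Y\bar Y\log f=(2n-2)|Y|^2$. Adding the first of these equations to the conjugate of the last, we get
\begin{equation}\label{levi}
\bar YY\log|f|^2=(2n-2-k)|Y|^2 .
\end{equation}

By \eqref{der}, $\sigma=(\sigma^{ab}_{ce})$ is a holomorphic section of a Hermitian vector bundle on $Z_x$. It is not identically zero, since $W^Z_x\ne0$. As $Z_x$ is compact, there is a constant $c_0$ such that $\bar YY\log|\sigma|^2\ge-c_0|Y|^2$ wherever $\sigma\ne0$.

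Suppose that $f$ is not identically zero over $x$. Choose $\epsilon>0$ with $\epsilon c_0<2n-2-k$. The set where $\sigma\ne0$ is dense in $Z_x$, so $|f|^2|\sigma|^{2\epsilon}$ has a positive maximum on $Z_x$. At a maximum point, choose $a,b$ with $Y\ne0$. By \eqref{levi},
\[
\bar YY\log\bigl(|f|^2|\sigma|^{2\epsilon}\bigr)>0
\]
at this point, which is impossible at a maximum.
\end{proof}

\end{document}
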